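\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\wt{{\rm wt}\,}
\def\1{{\bf 1}}
\def\p{\mathfrak p}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\begin{document}

\begin{center}{\Large\bf A local criterion and a growth criterion for finite strong generation of vertex operator algebras}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We prove that a self-contragredient vertex operator algebra of CFT type is finitely strongly generated as soon as its associated scheme has a finite-dimensional tangent space at one point. If one local ring of this scheme is Noetherian, we prove that finite strong generation is equivalent to a bound $\dim V_n\le e^{C\sqrt n}$. As an application, rationality implies regularity under either criterion.

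\section{Introduction}
In [L1], Li attached to two modules $W_1,W_2$ for a vertex operator algebra $V$ a weak module $G(W_1,W_2)$, which plays the role of an internal Hom. This construction works best when $V$ is regular, meaning that every weak module is a direct sum of irreducible ordinary modules. It was conjectured in [DLM1] that every rational vertex operator algebra is regular. For $V$ of CFT type this is equivalent, by [ABD], to Zhu's conjecture [Z] that the commutative algebra $R(V)=V/C_2(V)$ is finite-dimensional whenever $V$ is rational.

The conjecture was recently proved for unitary $V$ in [DRXZ]. After the work of Liu [Liu], it was proved by Dong, Gao, Ren and Zhu [DGRZ] for simple $V$ of CFT type which are finitely strongly generated. Finite strong generation, which says that $R(V)$ is a finitely generated algebra, is therefore the remaining issue. It is also a standing hypothesis in much of the theory of irrational algebras, and it is hard to verify, because the differential algebras that govern it are not Noetherian. Known results treat particular constructions, such as orbifolds of free fields [Lin], affine cosets at generic level [CL] and finite-group orbifolds [R].

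Here we give criteria which do not depend on how $V$ was constructed. For a prime ideal $\p$ of $R=R(V)$ with residue field $k(\p)$, set
$$T_\p={\rm Der}_\C(R,k(\p)),\qquad e(\p)=\dim_{k(\p)}\p R_\p/\p^2R_\p .$$
For a maximal ideal, $T_\p$ is the usual Zariski tangent space. The number $e(\p)$ is finite if $R_\p$ is Noetherian. Our main result (Theorem \ref{main}) is the following.

\medskip
{\em Let $V$ be a self-contragredient vertex operator algebra of CFT type. Then the following conditions are equivalent:

{\rm (i)} $V$ is finitely strongly generated.

{\rm (ii)} $\dim_{k(\p)} T_\p<\infty$ for at least one prime $\p$.

{\rm (iii)} $\dim V_n\le e^{C\sqrt n}$ for some $C$ and all $n$, and $e(\p)<\infty$ for at least one prime $\p$.}
\medskip

Condition (i) says that the tangent space at the vertex of the cone ${\rm Spec}\,R$ is finite-dimensional. By the theorem, the vertex may be replaced by any other point. Nothing like this holds for general graded commutative algebras. If $R$ is reduced, the local condition in (iii) is automatic, so finite strong generation can be read off from the character of $V$. We assume no unitarity, no form of finite generation and no embedding into a larger algebra.

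Together with [DGRZ], the theorem proves the conjectures of [Z] and [DLM1] for the algebras satisfying (ii) or (iii) (Corollary \ref{zhu}). We do not prove these conjectures in full. What we show is that a self-contragredient counterexample of CFT type must have an infinite-dimensional tangent space at every point. We also do not know whether the local condition in (iii) can be omitted.

The proof that (ii) implies (i) is modelled on Hilbert's argument for rings of invariants. The invariant form identifies the graded dual of $R$ with a subspace $N$ of $V$. A point with finite-dimensional tangent space allows us to encode each vector of $N$ by a power series in finitely many variables. The condition that a mode annihilate the vector then becomes a system of differential equations. The operators in question lie in a Noetherian completion of a Weyl algebra, so finitely many of these conditions imply all the others. For (iii) we show that derivations of $k(\p)$ produce fields whose leading correlation functions obey Wick's formula. Each such field adds a fixed amount to the growth of $V$.

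The closest earlier work is [DGRZ]. The spaces $E_i$ of Section 2 and Lemma \ref{lead} come from there, where they are developed for finitely strongly generated algebras, as does the idea of comparing the structure at a point with the growth of $V$. The expectation that directions along the associated variety give free fields comes from physics; see [BMR].

Section 2 fixes notation. The local criterion is proved in Section 3. Section 4 contains the growth criterion and the applications. In the appendix we show by examples that neither the invariant form nor the growth bound can be dropped.

\section{Preliminaries}
We use the basic facts of [FHL] and [LL]. Write $Y(a,x)=\sum a_nx^{-n-1}$ and $T=L(-1)$.

{\em In Sections 2--4, $V$ is a self-contragredient vertex operator algebra of CFT type over $\C$.} Thus $V=\bigoplus_{n\ge0}V_n$ with $V_0=\C\1$, and $V$ has a nondegenerate bilinear form, for which distinct weight spaces are orthogonal, such that
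\begin{equation}\label{adj}
(a_nu,v)=(-1)^k\sum_{j\ge0}\frac1{j!}\bigl(u,(L(1)^ja)_{2k-n-2-j}v\bigr)\qquad(a\in V_k).
\end{equation}
We shall use the identities $(Ta)_n=[T,a_n]=-na_{n-1}$ and
\begin{align}
[a_m,b_n]&=\sum_{i\ge0}\binom mi(a_ib)_{m+n-i},\label{comm}\\
(a_{-1}b)_n&=\sum_{j\ge0}\bigl(a_{-1-j}b_{n+j}+b_{n-1-j}a_j\bigr).\label{iter}
\end{align}
Let $C_2(V)$ be the span of the vectors $a_{-2}b$. It contains $a_nb$ for all $n\le-2$, and $R=V/C_2(V)$ is a graded commutative algebra under $a_{-1}b$. The algebra $V$ is finitely strongly generated if and only if $R$ is finitely generated ([L3], [A1]).

Fix a prime $\p$ of $R$, and put $K=k(\p)$ and $V_K=K\otimes_\C V$. The map $V\to R\to K$ extends to a $K$-linear functional $p$ on $V_K$ satisfying
\begin{equation}\label{pt}
p(\1)=1,\qquad p\circ T=0,\qquad p\circ a_{-1}=p(a)p,\qquad p\circ a_n=0\quad(n\le-2).
\end{equation}
For $i\ge1$ set
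$$E_i=\{a\in V_K\mid p\circ a_n=0\mbox{ for all }n\le i-2\}.$$
These spaces decrease, and $E_1=\ker p$. Set
$$J=K\1+TV_K+{\rm span}\{a_{-1}b\mid a,b\in E_1\}.$$
Since $a_{-2}b=(Ta)_{-1}(b-p(b)\1)+p(b)Ta$, we have $C_2(V)\subset J$. It follows that $T_\p$ is the space of $K$-linear functionals on $V_K$ that vanish on $J$.

\begin{de}
We say that $\p$ is of {\em finite type} if there are finitely many homogeneous vectors $\theta^1,\dots,\theta^s\in V$ of positive weight which span $V_K/(J+E_i)$ for every $i$.
\end{de}

In particular, $\p$ is of finite type if $\dim T_\p<\infty$.

A {\em letter} is a symbol $a_n$ with $a\in V_K$ and $n\ge0$. Its {\em degree} is $n+1$, regardless of the weight of $a$. A {\em word} is a finite, possibly empty, product of letters, and its degree is the sum of their degrees. Words act on $V_K$. By (\ref{comm}), the commutator of letters of degrees $d$ and $d'$ is a linear combination of letters of degree at most $d+d'-1$.

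\begin{lem}\label{faith}
If $v\in V_K$ and $p(uv)=0$ for every word $u$, then $v=0$.
\end{lem}

\pf For a word $u$ and any $n\in\Z$, the functional $p\circ ua_n$ is a linear combination of functionals $p\circ u'$ with $u'$ a word. For $n<0$ this follows by induction on the length of $u$, using (\ref{comm}) to move $a_n$ to the left and then (\ref{pt}). Hence the vectors $v$ in the statement form an ideal $Z$ of $V_K$, which is graded because it is stable under $L(0)$.

Suppose that $0\ne v\in Z$ is homogeneous. Choose $a$ of the same weight with $(a_{-1}\1,v)\ne0$. Then (\ref{adj}) shows that $Z$ contains $\1$, contrary to $p(\1)=1$. \qed

\section{Differential equations and a local criterion}
{\em In this section $\p$ is of finite type, and $\theta^1,\dots,\theta^s$ are as in the definition.} A {\em $\theta$-word} is a word all of whose letters have the form $\theta^j_n$.

\begin{lem}\label{span}
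If $u$ is a word of degree $d$, then $p\circ u$ is a linear combination of functionals $p\circ u'$, where the $u'$ are $\theta$-words of degree at most $d$.
\end{lem}

\pf We use induction on $d$. For fixed $d$ we use descending induction on the length of $u$, which is at most $d$. For fixed length we use induction on the number of letters not of the form $\theta^j_n$.

Let $a_n$ be such a letter. Modulo words of smaller degree, we may move it to the left end of $u$. Write $a$ as a linear combination of the $\theta^j$ plus an element of $J+E_{n+2}$. The terms coming from the $\theta^j$ are covered by the third induction. The terms coming from $K\1+E_{n+2}$ vanish after composition with $p$. The terms coming from $TV_K$ have smaller degree. Finally, for $b,c\in E_1$, (\ref{iter}) and (\ref{pt}) give
$$p\circ(b_{-1}c)_n=\sum_{j=0}^{n-1}p\circ c_{n-1-j}b_j,$$
which produces longer words of the same degree. \qed

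Set
$$N=\{\varphi\in V\mid a_n\varphi=0\mbox{ for all homogeneous }a\in V\mbox{ and all }n\ge2\,\wt a\}.$$
List the letters $\theta^j_n$ with $0\le n<2\,\wt\theta^j$ as $c_1,\dots,c_r$, and let $d_i\ge1$ be the degree of $c_i$. All the other letters $\theta^j_n$ annihilate $N$.

Let $A=\bigoplus_{k\in\Z}A_k$ be the Weyl algebra over $K$ in the variables $t_1,\dots,t_r$, graded by $\deg\partial_i=d_i$ and $\deg t_i=-d_i$. Let $\mathcal D$ be the ring of formal sums $\sum_{k\le k_0}D_k$ with $k_0\in\Z$ and $D_k\in A_k$. Call $\sum\beta_id_i$ the {\em order} of the monomial $t^\beta$. An element of $A_k$ lowers orders by $k$, so its values involve only monomials of order at least $-k$. Consequently $K[[t]]=K[[t_1,\dots,t_r]]$ is a $\mathcal D$-module.

\begin{lem}\label{noeth}
The ring $\mathcal D$ is left Noetherian.
\end{lem}

\pf This is the usual argument for a complete filtered ring. The leading terms of the elements of a left ideal $I$ span a graded left ideal of $A$. Since $A$ is Noetherian, this ideal is generated by the leading terms of finitely many $P_j\in I$. Given $P\in I$, subtract homogeneous left multiples of the $P_j$ to lower its degree, and repeat. The degrees of the multipliers tend to $-\infty$, so their sums lie in $\mathcal D$. Thus $I=\sum\mathcal DP_j$. \qed

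Put $g=e^{t_1c_1}\cdots e^{t_rc_r}\in({\rm End}\,V_K)[[t]]$. For a letter $y$ and a multi-index $\beta$ put
$$y_\beta=\frac1{\beta!}({\rm ad}\,c_1)^{\beta_1}\cdots({\rm ad}\,c_r)^{\beta_r}y .$$
This is a linear combination of letters of degree at most
\begin{equation}\label{drop}
\deg y+\sum_i\beta_id_i-|\beta|,
\end{equation}
and we have
\begin{equation}\label{conj}
gy=\sum_\beta t^\beta y_\beta\,g,\qquad
\partial_ig=\sum_{\beta:\ \beta_j=0\ (j\ge i)}t^\beta(c_i)_\beta\,g .
\end{equation}
For a word $u$ define
$$F_u:N\to K[[t]],\qquad F_u(\varphi)=p(ug\varphi),$$
and write $F$ for the map attached to the empty word.

For $e\in\Z$ let $\mathcal E_e$ be the space of maps $N\to K[[t]]$ which can be written as $\sum_jD_jF_{u_j}$, where the $D_j\in A$ are homogeneous, the $u_j$ are words, and the integers $e_j=\deg D_j+\deg u_j$ are at most $e$ and take each value only finitely often. The $j$th term involves only monomials of order at least $-\deg D_j\ge-e_j$. Hence these sums converge, and the values of an element of $\mathcal E_e$ involve only monomials of order at least $-e$. Also $A_k\mathcal E_e\subset\mathcal E_{e+k}$.

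\begin{prop}\label{reduce}
Every element of $\mathcal E_e$ has the form $DF$ with $D\in\mathcal D$.
\end{prop}

\pf We first show that
\begin{equation}\label{step}
F_u\in A_dF+\mathcal E_{d-1}\qquad\mbox{for every word $u$ of degree }d.
\end{equation}
By Lemma \ref{span} we may assume that $u$ is a $\theta$-word. We use induction on its length, the empty word being trivial. Write $u=u'y$ with $y$ a letter.

If $y$ is not one of the $c_i$, then $y\varphi=0$ for $\varphi\in N$, and (\ref{conj}) gives
$$0=p(u'gy\varphi)=F_u(\varphi)+\sum_{\beta\ne0}t^\beta F_{u'y_\beta}(\varphi).$$
Here and below $F_u$ is extended linearly in $u$. By (\ref{drop}), the terms belonging to $\beta$ have $e_j\le d-|\beta|$. Thus $F_u\in\mathcal E_{d-1}$.

If $y=c_i$, the second formula in (\ref{conj}) shows in the same way that $F_u-\partial_iF_{u'}\in\mathcal E_{d-1}$. The induction hypothesis for $u'$ now gives (\ref{step}).

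Applying (\ref{step}) to the finitely many terms with $e_j=e$, we obtain
$$\mathcal E_e\subset A_eF+\mathcal E_{e-1}.$$
Iterate this inclusion. The remainders tend to zero, because they involve only monomials of larger and larger order. The operators obtained add up to an element of $\mathcal D$. \qed

\begin{prop}\label{dcc}
Every set $\Sigma$ of letters has a finite subset $\Sigma_0$ such that each $\varphi\in N$ annihilated by $\Sigma_0$ is annihilated by $\Sigma$.
\end{prop}

\pf Let $y$ be a letter and $u$ a word. By (\ref{drop}) and (\ref{conj}), the map $\varphi\mapsto p(ugy\varphi)$ lies in $\mathcal E_{\deg u+\deg y}$. By Proposition \ref{reduce} there is $D_{u,y}\in\mathcal D$ such that
$$p(ugy\varphi)=D_{u,y}F(\varphi)\qquad\mbox{for all }\varphi\in N.$$
If the right side vanishes for every $u$, then setting $t=0$ and using Lemma \ref{faith} gives $y\varphi=0$. The converse is clear. Therefore
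\begin{equation}\label{equiv}
y\varphi=0\quad\Longleftrightarrow\quad D_{u,y}F(\varphi)=0\mbox{ for all words }u.
\end{equation}
By Lemma \ref{noeth}, the left ideal generated by all the $D_{u,y}$ with $y\in\Sigma$ is generated by finitely many of them. Let $\Sigma_0$ consist of the letters $y$ occurring in these generators. If $\Sigma_0$ annihilates $\varphi$, then the whole left ideal annihilates $F(\varphi)$, and (\ref{equiv}) finishes the proof. \qed

\begin{thm}\label{local}
If $R$ has a prime of finite type, then $V$ is finitely strongly generated.
\end{thm}

\pf Apply Proposition \ref{dcc} to the set $\Sigma$ of all letters $a_{2k-1}$ with $a\in V_k$ and $k\ge1$. Choose $m$ so that $\Sigma_0$ involves only vectors of weight at most $m$. Consider the graded subspace
$$I=C_2(V)+{\rm span}\{a_{-1}b\mid a\in V_k,\ 1\le k\le m,\ b\in V\}$$
of $V_+=\bigoplus_{k\ge1}V_k$, and let $\varphi\in V$ be orthogonal to $I$.

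We claim that $\varphi\in N$, that is, $a_l\varphi=0$ for $a\in V_k$ and $l\ge2k$. This is clear for $k=0$. In general, take $v=\varphi$ and $n=2k-2-l\le-2$ in (\ref{adj}). The left side is zero. The terms with $j\ge1$ vanish by induction on $k$, since $l-j\ge2(k-j)$. So $a_l\varphi=0$.

Now take $n=-1$ in (\ref{adj}). Since $2k-1-j\ge2(k-j)$ for $j\ge1$, we get
\begin{equation}\label{top}
(a_{-1}b,\varphi)=(-1)^k(b,a_{2k-1}\varphi)\qquad(a\in V_k,\ k\ge1,\ b\in V).
\end{equation}
Thus $\Sigma_0$ annihilates $\varphi$, and hence so does $\Sigma$. By (\ref{top}) with $b=\1$, the vector $\varphi$ is orthogonal to $V_+$.

The weight spaces are finite-dimensional, so $I=V_+$. Therefore the ideal of elements of positive degree in $R$ is generated in degrees at most $m$, and $R$ is a finitely generated algebra. \qed

\section{A growth criterion and the regularity of rational algebras}
We return to an arbitrary prime $\p$. For $a^1,\dots,a^k\in V_K$ write
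$$f(a^1,\dots,a^k)=p\bigl(Y(a^1,z_1)\cdots Y(a^k,z_k)\1\bigr).$$
Let $\Delta=\prod_{i<j}(z_i-z_j)^n$, where $n$ is an order of locality for all pairs. Then $\Delta Y(a^1,z_1)\cdots Y(a^k,z_k)\1$ lies in $V_K[[z_1,\dots,z_k]]$ and does not depend on the order of the fields. Placing $a^j$ first and using (\ref{pt}), we see that $\Delta f$ has degree at most $(k-1)n$ in $z_j$, and at most $(k-1)n-i$ if $a^j\in E_i$. So $f$ is the expansion in $|z_1|>\dots>|z_k|$ of a rational function with poles only on the diagonals. This function is translation invariant and is a finite sum of homogeneous components.

Call a rational function {\em covariant of type $(r_1,\dots,r_k)$} if it is translation invariant, homogeneous of degree $-\frac12\sum r_j$, and annihilated by $\sum(z_j^2\partial_{z_j}+r_jz_j)$. The next lemma is [DGRZ, Lemma 3.2]. We recall the proof to make clear that it needs no finiteness hypothesis.

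\begin{lem}\label{lead}
Let $a^j\in E_{r_j}$ for $1\le j\le k$. Then all homogeneous components of $f(a^1,\dots,a^k)$ have degree at most $-\frac12\sum r_j$. The component of exactly this degree is covariant of type $(r_1,\dots,r_k)$.
\end{lem}

\pf Put $m_j=(k-1)n-r_j$. The polynomials of degree at most $m_j$ in each $z_j$ form a finite-dimensional $sl_2$-module under the operators
$$\sum\partial_{z_j},\qquad\sum(2z_j\partial_{z_j}-m_j),\qquad\sum(m_jz_j-z_j^2\partial_{z_j}).$$
A nonzero homogeneous component $P$ of $\Delta f$ is annihilated by the first operator, so it is a lowest weight vector. Hence $2\deg P\le\sum m_j=2\deg\Delta-\sum r_j$. If equality holds, the third operator also annihilates $P$. Dividing by $\Delta$ gives both assertions. \qed

We denote the component of degree $-\frac12\sum r_j$ by $\langle a^1(z_1)\cdots a^k(z_k)\rangle$. The integers $r_j$ will always be specified, and the empty bracket equals $1$.

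For $r\ge1$ define a bilinear form on $V_K$ by $B_r(a,b)=p(a_{r-1}b)$. Skew symmetry and $p\circ T=0$ give
\begin{equation}\label{forms}
B_r(a,b)=(-1)^rB_r(b,a),\qquad B_{r+1}(a,Tb)=rB_r(a,b).
\end{equation}
By the second formula, the kernel of $B_r$ is $K\1+E_{r+1}$.

{\em From here through Proposition \ref{finite} we assume that}
\begin{equation}\label{growth}
\dim V_n\le e^{C\sqrt n}\qquad\mbox{for all }n\ge0.
\end{equation}
We write $V_{\le n}$ for the sum of the weight spaces of $V_K$ of weight at most $n$.

\begin{prop}\label{codim}
Each $E_i$ has finite codimension in $V_K$.
\end{prop}

\pf Otherwise there is $r\ge1$ such that $E_r$ has finite codimension and $E_{r+1}$ does not. Then $B_r$ has infinite rank on $V_K$, and hence on $E_r$. So $E_r$ contains finite-dimensional subspaces $U$ of arbitrarily large dimension on which $B_r$ is nondegenerate. Fix such a $U$, with $U\subset V_{\le W}$. We shall bound $\dim U$ independently of $W$. In this proof all the $r_j$ equal $r$.

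We first determine the poles of $\langle a^1(z_1)\cdots a^l(z_l)\rangle$ for $a^j\in U$. In the expansion about $z_1=z_2$, the coefficient of $(z_1-z_2)^{-m-1}$ is the component of degree $m+1-lr/2$ of $f(a^1_ma^2,a^3,\dots,a^l)$. Write
$$a^1_ma^2=p(a^1_ma^2)\1+b,\qquad b\in E_1.$$
By Lemma \ref{lead}, the first summand contributes only in degrees at most $r-lr/2$, and the second only in strictly smaller degrees. So the pole at $z_1=z_2$ has order at most $r$, and the coefficient of $(z_1-z_2)^{-r}$ is
\begin{equation}\label{pole}
B_r(a^1,a^2)\langle a^3(z_3)\cdots a^l(z_l)\rangle .
\end{equation}
By locality, the same holds for every pair of variables.

Fix $k$. For $x=a^1\otimes\dots\otimes a^k$ and $y=b^1\otimes\dots\otimes b^k$ in $U^{\otimes k}$, let $P_{y,x}(w,z)$ be
$$\langle b^1(w_1)\cdots b^k(w_k)a^1(z_1)\cdots a^k(z_k)\rangle$$
multiplied by the $r$th powers of all $\binom{2k}2$ differences of the variables. Extend this definition bilinearly. Then $P_{y,x}$ is a polynomial of degree at most $M=2rk^2$. Let $\zeta=(1,2,\dots,k)$. Repeated use of (\ref{pole}) gives
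\begin{equation}\label{diag}
P_{y,x}(\zeta,\zeta)=\kappa\,B_r^{\otimes k}(y,x),
\end{equation}
where $\kappa\ne0$ is independent of $x$ and $y$.

Substitute $z=\varepsilon\zeta$ in the power series $\Delta Y(a^1,z_1)\cdots Y(a^k,z_k)\1$ and divide by $\Delta(\varepsilon\zeta)$. The result has the form $\sum_{m\ge-kW}v_m(x)\varepsilon^m$, with linear maps $v_m:U^{\otimes k}\to V_{\le kW+m}$. The Laurent expansion of the $2k$-point function at $z=\varepsilon\zeta$ is
$$\sum_m\varepsilon^m\,p\bigl(Y(b^1,w_1)\cdots Y(b^k,w_k)v_m(x)\bigr).$$
Suppose that $v_m(x)=0$ for all $m\le M$. Then this expansion is $O(\varepsilon^{M+1})$, and so is each of its homogeneous components in $(w,\varepsilon)$. Hence $P_{y,x}(w,\varepsilon\zeta)$ is divisible by $\varepsilon^{M+1}$. Its degree is at most $M$, so it is zero. As this holds for every $y$, (\ref{diag}) gives $x=0$.

Thus the maps $v_m$ with $-kW\le m\le M$ are jointly injective. By (\ref{growth}),
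$$(\dim U)^k\le(kW+M+1)^2e^{C\sqrt{kW+M}}.$$
Letting $k\to\infty$ we obtain $\log\dim U\le C\sqrt{2r}$, a contradiction. \qed

A $\C$-linear derivation $\delta$ of $K$ defines a tangent vector $\xi\in T_\p$, namely the $K$-linear extension of the map $v\mapsto\delta(p(v))$ on $V$. Letting $\delta$ act on the first factor of $V_K=K\otimes V$, we have
\begin{equation}\label{delta}
\delta(a_nb)=(\delta a)_nb+a_n\delta b,\qquad\xi(v)=\delta(p(v))-p(\delta v)\qquad(a,b,v\in V_K).
\end{equation}
For $r\ge0$ let $S_r$ be the $K$-space of tangent vectors of this kind which vanish on $E_{r+1}$. Then $0=S_0\subset S_1\subset\cdots$, and each $S_r$ is finite-dimensional by Proposition \ref{codim}. The next lemma attaches a free field to each element of $S_r$.

\begin{lem}\label{wick}
Let $\xi\in S_r$ with $r\ge1$. There is $u\in E_r$ such that, whenever $a^j\in E_{r_j}$ with $r_j\le r$ for all $j$,
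\begin{equation}\label{ewick}
\Bigl\langle u(x)\prod_{j}a^j(z_j)\Bigr\rangle=\sum_{j:\,r_j=r}\frac{\xi(a^j)}{(x-z_j)^r}\Bigl\langle\prod_{i\ne j}a^i(z_i)\Bigr\rangle .
\end{equation}
\end{lem}

\pf The functional $\xi$ vanishes on the kernel of $B_r$, which has finite codimension. So $\xi=B_r(u,\cdot)$ for some $u$, and we may assume that $p(u)=0$. If $r\ge2$, then $\xi\circ T=0$ and (\ref{forms}) give $B_{r-1}(u,\cdot)=0$. Thus $u\in E_r$ in all cases.

Both sides of (\ref{ewick}) are covariant of type $(r,r_1,\dots,r_k)$. Suppose that a nonzero function of this type has leading term $x^{-n}h(z)$ at $x=\infty$. The coefficient of $x^{1-n}$ in the last covariance equation is $(r-n)h$, so $n=r$. It therefore suffices to compare the coefficients of $x^{-r}$ on the two sides.

Put $\sigma=\frac12\sum r_j$. On the left, this coefficient is the component of degree $r/2-\sigma$ of $\xi(Y(a^1,z_1)\cdots Y(a^k,z_k)\1)$. By (\ref{delta}) the latter function equals
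$$\delta f(a^1,\dots,a^k)-\sum_jf(a^1,\dots,\delta a^j,\dots,a^k),$$
where $\delta$ acts on the coefficients of $f$. The first term has degrees at most $-\sigma$ and contributes nothing. Since $p(a^j)=0$, (\ref{delta}) gives
$$\delta a^j=-\xi(a^j)\1+b^j,\qquad b^j\in E_1.$$
By Lemma \ref{lead}, the term containing $b^j$ has degrees at most $(r_j-1)/2-\sigma$, so it contributes nothing. The term containing $\1$ has degrees at most $r_j/2-\sigma$. It contributes only if $r_j=r$, and then it contributes $\xi(a^j)\langle\prod_{i\ne j}a^i(z_i)\rangle$. The sum of these is the coefficient of $x^{-r}$ on the right. \qed

\begin{prop}\label{finite}
The space $S=\bigcup_rS_r$ is finite-dimensional.
\end{prop}

\pf Suppose not. Then for every $d$ there are integers $r_1>\dots>r_d\ge1$ and elements $\xi_i\in S_{r_i}\setminus S_{r_i-1}$. Choose $b^i\in E_{r_i}$ with $\xi_i(b^i)=1$, and choose $u^i\in E_{r_i}$ as in Lemma \ref{wick}.

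Consider the monomials $\mu$ in the modes $b^i_{-1-l}$, where $1\le i\le d$ and $l\ge0$, with factors arranged from left to right by increasing $i$ and then by increasing $l$. We claim that the vectors $\mu\1$ are linearly independent.

Define the {\em level} of $\mu$ to be the sum of $r_i/2+l$ over its factors. Let $k(\mu)=(k_1,\dots,k_d)$, where $k_i$ is the number of factors with upper index $i$. Let $\mu^*$ be obtained from $\mu$ by replacing each $b^i_{-1-l}$ by $u^i_{r_i-1+l}$, without changing the order. The number $p(\nu^*\mu\1)$ is a coefficient of one of the functions $f$. By Lemma \ref{lead}, it vanishes if $\mu$ has larger level than $\nu$.

If the levels are equal, $p(\nu^*\mu\1)$ is a coefficient of the corresponding bracket, and we compute it by (\ref{ewick}). Since
$$(x-z)^{-r}=\sum_{l\ge0}\binom{r-1+l}{l}z^lx^{-r-l},$$
the leftmost factor $u^1_{r_1-1+l}$ is contracted in all possible ways with a factor $b^1_{-1-l}$, each time with a positive integer coefficient. It is not contracted with another mode of $u^1$, because those modes have nonnegative index. If $\mu$ and $\nu$ have the same factors with upper index $1$, this process removes all modes of $u^1$ and $b^1$. Lemma \ref{wick} then applies to $u^2$, and so on. In particular $p(\nu^*\nu\1)\ne0$.

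Now suppose that $\mu\ne\nu$ have the same level and that $k(\mu)\le k(\nu)$ lexicographically. At the first index $i$ where their factors differ, $\mu$ has no more factors than $\nu$. Some mode of $u^i$ is therefore left without a partner, and $p(\nu^*\mu\1)=0$.

Given a nontrivial linear relation among the $\mu\1$, consider the monomials of least level that occur in it, and let $\nu$ be one of these with $k(\nu)$ maximal. Applying $p\circ\nu^*$ to the relation gives a contradiction. This proves the claim.

Choose $W\ge1$ with all $b^i\in V_{\le W}$. The mode $b^i_{-1-l}$ raises weights by at most $W+l$. Comparing partial sums of coefficients, we obtain from the claim
$$\prod_{l\ge0}\bigl(1-e^{-\tau(W+l)}\bigr)^{-d}\le\sum_{n\ge0}(\dim V_n)e^{-\tau n}\qquad(\tau>0).$$
As $\tau\to0$, the logarithm of the left side is asymptotic to $\pi^2d/(6\tau)$. By (\ref{growth}), the logarithm of the right side is at most $(C^2/4+o(1))/\tau$. Hence $d\le3C^2/(2\pi^2)$, although $d$ was arbitrary. \qed

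We can now prove the main theorem.

\begin{thm}\label{main}
For a self-contragredient vertex operator algebra $V$ of CFT type, the following conditions are equivalent:

{\rm (i)} $V$ is finitely strongly generated.

{\rm (ii)} $\dim_{k(\p)}T_\p<\infty$ for some prime $\p$ of $R(V)$.

{\rm (iii)} The bound {\rm(\ref{growth})} holds for some $C$, and $e(\p)<\infty$ for some prime $\p$ of $R(V)$.
\end{thm}

\pf Assume (i). Then $R$ is finitely generated, so both local conditions hold. If $V$ has $s$ strong generators of positive weight, it is spanned by ordered monomials in their negative modes [L3]. So its graded dimension is bounded by that of $\prod_{n\ge1}(1-q^n)^{-s}$, which gives (\ref{growth}).

Condition (ii) implies that $\p$ is of finite type, so (i) follows by Theorem \ref{local}.

Assume (iii). Let $T'\subset T_\p$ be the space of tangent vectors which vanish on some $E_i$. A derivation $R\to K$ extends to $R_\p$ and induces a $K$-linear form on $\p R_\p/\p^2R_\p$. If this form is zero, the derivation comes from a derivation of $K$. Hence, by Proposition \ref{finite},
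$$\dim T'\le e(\p)+\dim S<\infty.$$
Choose finitely many homogeneous $\theta^j\in V$ of positive weight such that no nonzero element of $T'$ vanishes on all of them. Every functional on $V_K/(J+E_i)$ belongs to $T'$, so the $\theta^j$ span this quotient for every $i$. Thus $\p$ is of finite type, and Theorem \ref{local} gives (i). \qed

The bound (\ref{growth}) passes to graded subspaces and quotients. So it holds for every subalgebra, and in particular every orbifold or coset, of a finitely strongly generated algebra of CFT type, with the inherited grading. For those which are self-contragredient, only the condition $e(\p)<\infty$ remains to be checked.

\begin{coro}
Suppose that $R(V)$ is reduced or, more generally, has finite length at one minimal prime. Then the following are equivalent: $V$ is finitely strongly generated; $\log\dim V_n\le C\sqrt n$ for some $C$; the graded algebra $R(V)$ has polynomial growth.
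\end{coro}

\pf At such a minimal prime $e(\p)<\infty$, so the first two conditions are equivalent, and they imply the third. The third implies that $k(\p)$ has finite transcendence degree over $\C$. Then $\dim T_\p\le e(\p)+{\rm trdeg}_\C\,k(\p)<\infty$. \qed

\begin{coro}\label{slice}
The algebra $V$ is finitely strongly generated if one of the algebras $R[f^{-1}]$ or $R/(f_1,\dots,f_l)$, with $f,f_i\in R$, is nonzero and finitely generated.
\end{coro}

\pf A maximal ideal of such an algebra gives a point of ${\rm Spec}\,R$ with finite-dimensional tangent space. \qed

The second case covers restriction to a Slodowy slice, which is the operation on $C_2$-algebras corresponding to Drinfeld--Sokolov reduction (cf.\ [A2]).

Finally we return to rationality. We use the following result [DGRZ, Theorem 1]: a simple, finitely strongly generated vertex operator algebra of CFT type is $C_2$-cofinite if its Zhu algebra is finite-dimensional.

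\begin{coro}\label{zhu}
Let $V$ be self-contragredient and of CFT type, and suppose that it satisfies {\rm(ii)} or {\rm(iii)}. If $\dim A(V)<\infty$, then $V$ is $C_2$-cofinite. If $V$ is rational, then $V$ is regular. In that case, for all $V$-modules $W_1$ and $W_2$, the weak module $G(W_1,W_2)$ is an ordinary module, and its contragredient is a tensor product of $W_1$ and $W_2'$.
\end{coro}

\pf The proof of Lemma \ref{faith} shows that $V$ is simple. So the first assertion follows from Theorem \ref{main} and the result just quoted. If $V$ is rational, then $A(V)$ is finite-dimensional [DLM2], and a rational $C_2$-cofinite algebra of CFT type is regular [ABD].

In that case $G(W_1,W_2)$ is a direct sum of irreducible modules, which belong to finitely many isomorphism classes. By [L1, Section 4] the multiplicities are fusion rules, and fusion rules of a regular algebra are finite [L2]. So $G(W_1,W_2)$ is an ordinary module and equals its maximal ordinary submodule $\Delta(W_1,W_2)$. By [L1, Section 4], $\Delta(W_1,W_2)'$ is a tensor product of $W_1$ and $W_2'$. \qed

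\section{Appendix}
We first show that Theorem \ref{main} fails without the invariant form. Let $L=\Z\alpha\oplus\Z\beta$ be a positive definite even lattice, let $\mathfrak h=\C\otimes L$, and put
$$\Gamma=\{0\}\cup\{m\alpha+n\beta\mid m\in\Z,\ n\ge1\},\qquad U=\bigoplus_{\gamma\in\Gamma}M(1)\otimes e^\gamma\subset V_L .$$
Then $U$ is a vertex operator algebra of CFT type satisfying (\ref{growth}). A finitely generated subalgebra involves only finitely many of the charges $m\alpha+\beta$, so $U$ is not finitely generated.

The summands with $\gamma\ne0$ form an ideal with quotient $M(1)$. Hence each $\lambda\in\mathfrak h^*$ defines a closed point of ${\rm Spec}\,R(U)$ at which all $e^\gamma$ with $\gamma\ne0$ vanish. Choose $\lambda$ nonzero on every nonzero element of $L$. The algebra $R(U)$ is generated by $\mathfrak h$ and the $e^\gamma$, and the identity $Te^\gamma=\gamma(-1)e^\gamma$ gives $\gamma\cdot e^\gamma=0$ in $R(U)$. So a tangent vector $\xi$ at $\lambda$ satisfies $\lambda(\gamma)\xi(e^\gamma)=0$ for $\gamma\ne0$, and is determined by its values on $\mathfrak h$. Thus $U$ satisfies (ii) and (iii), but not (i).

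The growth bound in (iii) cannot be omitted either. For $c\notin\Z$ the algebra $W_{1+\infty}$ of central charge $c$ is simple and is freely generated by one field of each positive integer weight [FKRW]. It is self-contragredient for the conformal vector that makes the weight one field primary. Its $C_2$-algebra is a polynomial ring in infinitely many variables. So $e(\p)=0$ at the zero ideal, while (i) fails.

\end{document}
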